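# The entropy rate of a hidden Markov chain cannot be compared exactly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is undecidable whether two hidden Markov processes have the same entropy rate. This holds for binary outputs and strictly positive rational matrices, and with one of the two processes fixed. It gives a negative answer, in a precise algorithmic sense, to the problem of finding a closed formula for the entropy rate, which goes back to Blackwell (1957). It also shows that isomorphism of hidden Markov processes is undecidable. The construction extends to Lyapunov exponents of positive matrices and to Rényi entropy rates of every non-integer order. Finally, we show that the non-strict threshold problem for the total variation distance of labelled Markov chains is undecidable, answering a question of Chen and Kiefer.

## 1. Introduction

A *positive HMM* is a family $(M_y)$ of strictly positive rational square matrices, indexed by a finite alphabet, whose sum is stochastic. If $\pi$ is the stationary vector of the sum, the HMM defines a stationary process $X$ by
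$$P(y_1\cdots y_n)=\pi M_{y_1}\cdots M_{y_n}\mathbf 1 .$$
This process is a function of a finite Markov chain with strictly positive transition matrix. We call it *binary* if the alphabet is $\{0,1\}$. Its entropy rate is
$$h(X)=-\lim_{n\to\infty}\frac1n\sum_{|y|=n}P(y)\log P(y).$$
Logarithms are to base 2.

### Previous results

For a Markov chain, Shannon's formula gives the entropy rate in closed form. For hidden Markov chains, Blackwell [4] expressed it as an integral against an implicitly defined measure. Finding an explicit formula is a long-standing problem [16].

For positive HMMs, the entropy rate can be approximated to any precision [3], depends analytically on the parameters [10], and is a Lyapunov exponent up to sign [11]. It is often said to have no closed form because Blackwell's measure typically has infinite support [12]. To my knowledge, however, no undecidability theorem for it was known.

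The nearest results are these.

* Tsitsiklis and Blondel [20] proved that Lyapunov exponents of signed integer matrices cannot be approximated algorithmically. Their proof uses zero products, which positive matrices do not have.
* Capacities of finite-state channels are uncomputable [9]; see also [15] on feedback capacity. These quantities involve an optimisation over inputs.
* Breitner and Skorski [5] gave a closed formula for Rényi entropy rates of integer order $\alpha\ge2$.
* Chen and Kiefer [6] asked whether the total variation distance of two labelled Markov chains can be compared with a rational $\tau$. They proved NP-hardness and square-root-sum hardness. Kiefer [13] proved that "$d_{TV}>\tau$" is undecidable and that "$d_{TV}\ge\tau$" is PP-hard. He left the decidability of the latter open; see also [7, Remark 4.8].

### New results

For $|t|<1$ let
$$\kappa(t)=\tfrac{1+t}2\log(1+t)+\tfrac{1-t}2\log(1-t)=\frac1{\ln 2}\sum_{j\ge1}\frac{t^{2j}}{2j(2j-1)},$$
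and define the constant
$$\theta=1-\sum_{k\ge1}2^{-3k-10}\sum_{m=0}^{2^k-1}\kappa\big(m\,2^{-13k-30}\big).$$

**Theorem 1.** There is a fixed positive binary HMM $Z$ with $h(Z)=\theta$. From a two-counter machine $\mathcal M$ one can compute positive binary HMMs $X_+$ and $X_-$ such that:

* if $\mathcal M$ does not halt, then $h(X_+)=\theta=h(X_-)$;
* if $\mathcal M$ halts, then $h(X_+)<\theta<h(X_-)$.

For a given positive binary HMM $X$, the problems "$h(X)<\theta$" and "$h(X)>\theta$" are $\Sigma^0_1$-complete, and "$h(X)=\theta$" is $\Pi^0_1$-complete.

**Corollary 2 (no closed formula).** Let $\mathcal E$ be a class of finite expressions denoting real numbers, for which equality of values is semidecidable. No algorithm transforms every positive binary HMM into an expression in $\mathcal E$ for its entropy rate.

By Baker's effective bounds [1], this applies to the expressions $\sum a_i\log b_i$ with real algebraic $a_i$ and positive algebraic $b_i$, which include Shannon's formula. Under Schanuel's conjecture it applies to all first-order definitions in $(\mathbb R,+,\times,<,\exp)$, by [14].

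**Corollary 3.** It is undecidable whether a given positive binary HMM is measure-theoretically isomorphic to $Z$.

In contrast, isomorphism of mixing Markov chains with rational entries is decidable. They are classified by entropy [18], and their entropies are rational combinations of logarithms of primes.

For a positive binary HMM, define
$$\lambda(X)=\lim_n\frac1n\,\mathbb E\log\|M_{y_1}\cdots M_{y_n}\|,\qquad h_\alpha(X)=\lim_n\frac{\log\sum_{|y|=n}P(y)^\alpha}{n(1-\alpha)},$$
where the expectation is over independent fair bits and $0<\alpha\ne1$. Both limits exist by submultiplicativity.

**Theorem 4.**

1. For positive binary HMMs, each of $\lambda(X)<\lambda(Z)$, $\lambda(X)=\lambda(Z)$ and $\lambda(X)>\lambda(Z)$ is undecidable.
2. Fix a real $\alpha>0$ with $\alpha\ne1$. Equality of $h_\alpha$ for two positive binary HMMs is decidable if and only if $\alpha$ is an integer.
3. Let $I$ be the mutual information rate of two given letter-to-letter images of a given positive HMM. Each of $I<1$, $I=1$ and $I>1$ is undecidable.

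**Theorem 5.** Given two finite-word labelled Markov chains and a rational $\tau\in[0,1]$, the problem "$d_{TV}\ge\tau$" is $\Pi_1^0$-complete.

### Method and credit

The starting idea is the *derived Markov process* of Pedersen, Fijalkow, Bacci, Larsen and Mardare [19, Paper B]. They feed uniformly random letters to a probabilistic automaton and obtain a generative process whose word probabilities have the form
$$(\text{uniform weight})\times(1+\text{acceptance probability}).$$
They use this to prove that a word-by-word comparison of processes is undecidable. Kiefer [13] uses a related encoding. Section 5 gives a stationary, strictly positive version of the construction. Its positivity argument is in the spirit of Turakainen [21].

Entropy does not record which word has which probability, so a word-by-word problem is not enough here. We need an undecidable property of the *multiset* of values of an automaton. Section 3 supplies one, using the alternating subset-sum identity familiar from Prouhet's construction. Section 4 then makes the multiset independent of the machine whenever the machine does not halt.

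## 2. Preliminaries

Write $[K]=\{0,\dots,K-1\}$ and $(\Delta_d\Phi)(t)=\Phi(t+d)-\Phi(t)$.

A function $f$ on words is *recognisable* if $f(w)=aA_{w_1}\cdots A_{w_n}c$ for an integer row vector $a$, integer matrices $A_\sigma$ and an integer column vector $c$. Indicators of regular languages are recognisable. Recognisable functions are effectively closed under the following operations [2]:

* integer linear combinations and pointwise products;
* adding an ignored track to the input;
* summing over a track, that is, passing from $g(w,s)$ to $\sum_{|s|=|w|}g(w,s)$.

We encode a position in a word by a single mark on an extra track. Thus the number of positions satisfying a regular condition is recognisable.

A function $\beta$ on words is *stochastic* if it is the acceptance probability of a probabilistic automaton with rational entries.

A *two-counter machine* has finitely many states, including distinct initial and halting states, and two counters that start at zero. A transition specifies a source state, which counters are zero, a change in $\{-1,0,1\}$ for each counter, and a target state. A zero counter is never decremented. The machine is deterministic, and no transition leaves the halting state. Halting is $\Sigma^0_1$-complete [17].

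## 3. Multisets of values

**Proposition 6.** From $\mathcal M$ one can compute an alphabet $\Gamma$ and recognisable functions $f_+,f_-:\Gamma^+\to\mathbb Z_{\ge0}$ with the following property. For $n\ge1$ and any $\Phi:\mathbb Z_{\ge0}\to\mathbb R$, put
$$E_n(\Phi)=\sum_{u\in\Gamma^n}\big(\Phi(f_+(u))-\Phi(f_-(u))\big).$$
If $\mathcal M$ does not halt, then $E_n=0$ for all $n$. If $\mathcal M$ halts, there are $N\ge3$ and positive integers $d_1,\dots,d_N$ such that $E_n=0$ for $n\ne N$, and
$$E_N(\Phi)=(\Delta_{d_1}\cdots\Delta_{d_N}\Phi)(0)\quad\text{for all }\Phi.$$

*Proof.* **Encoding computations.** Let $\Sigma$ consist of the transitions of $\mathcal M$ and two letters $\mathsf a_1,\mathsf a_2$. Consider words
$$w=\tau_1\mathsf a_1^{x_{1,1}}\mathsf a_2^{x_{1,2}}\cdots\tau_T\mathsf a_1^{x_{T,1}}\mathsf a_2^{x_{T,2}},\qquad T\ge1,\quad x_{j,c}\ge1.$$
Here $x_{j,c}-1$ is meant to be the value of counter $c$ before step $j$. Let $\delta_{j,c}$ be the change that $\tau_j$ makes to counter $c$. Call such a word *well formed* if:

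* $\tau_1$ leaves the initial state, and $x_{1,1}=x_{1,2}=1$;
* the states of consecutive transitions match, and $\tau_T$ enters the halting state;
* $\tau_j$ declares counter $c$ to be zero exactly when $x_{j,c}=1$.

The well-formed words form a regular language. A well-formed word describes a halting computation exactly when
$$x_{j+1,c}=x_{j,c}+\delta_{j,c}\qquad(j<T,\ c=1,2).\tag{1}$$
There is exactly one such word if $\mathcal M$ halts, and none otherwise.

**Replacing equalities by disequalities.** For a position $i$ of $w\in\Sigma^+$, define $D(w,i)$ as follows. If $w$ is not well formed, put $D(w,i)=0$. Otherwise, put $D(w,i)=1$ at transition letters. At the $(\nu+1)$-st letter of the block $\mathsf a_c^{x_{j,c}}$, where $0\le\nu<x_{j,c}$, put
$$D(w,i)=(x_{j+1,c}-\delta_{j,c}-\nu)^2\,(x_{j-1,c}+\delta_{j-1,c}-\nu)^2 .$$
Omit the first factor if $j=T$ and the second if $j=1$.

The integers $x_{j+1,c}-\delta_{j,c}$ and $x_{j-1,c}+\delta_{j-1,c}$ are nonnegative. A nonnegative integer differs from every $\nu\in[x_{j,c}]$ exactly when it is at least $x_{j,c}$. So, for well-formed $w$, all the $D(w,i)$ are positive exactly when
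$$x_{j+1,c}-\delta_{j,c}\ge x_{j,c}\quad(j<T),\qquad x_{j-1,c}+\delta_{j-1,c}\ge x_{j,c}\quad(j>1).$$
These inequalities together are equivalent to (1). Hence
$$D(w,i)>0\text{ for all }i\iff w\text{ describes the halting computation}.\tag{2}$$

The function $D$ is recognisable. Indeed, $\nu$ counts the earlier positions that carry the letter $w_i$ and are separated from $i$ by no transition letter. The numbers $x_{j+1,c}$ and $x_{j-1,c}$ count the later and the earlier such positions separated from $i$ by exactly one transition letter. The $\delta$'s and the case distinctions are determined by regular properties of $(w,i)$.

**Alternating subset sums.** Let $\Gamma=\Sigma\times\{0,1\}$ and
$$f(w,s)=\sum_{i=1}^{|w|}s_iD(w,i).$$
This is recognisable, by summing over the track that marks $i$. Let $f_+$ equal $f$ when $s$ has an even number of zeros, and $0$ otherwise. Define $f_-$ in the same way with "odd".

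For $n\ge1$ the two parities occur equally often, so the default terms $\Phi(0)$ cancel. Therefore
$$E_n(\Phi)=\sum_{w\in\Sigma^n}\sum_{s\in\{0,1\}^n}(-1)^{n-\sum_i s_i}\,\Phi\Big(\sum_is_iD(w,i)\Big)=\sum_{w\in\Sigma^n}\big(\Delta_{D(w,1)}\cdots\Delta_{D(w,n)}\Phi\big)(0).$$
Since $\Delta_0=0$, statement (2) shows that only the halting computation can contribute. If it exists, its word has length $N\ge3$. ∎

## 4. A fixed reference multiset

Let $\Lambda=\{0,1\}^2$. Write a word $v\in\Lambda^k$ as a pair $(x,r)$ of $k$-bit strings, and read $r$ as an integer in $[2^k]$. Put
$$\beta_0(x,r)=x_1\,r/2^k .$$
This function is stochastic: generate $r'\in[2^k]$ by fair coin tosses, and accept if $x_1=1$ and $r'<r$.

**Proposition 7.** From $\mathcal M$ one can compute stochastic functions $\beta_+,\beta_-$ on $\Lambda^+$ with the following property. For $k\ge1$ and $\varphi:[0,1]\to\mathbb R$, put
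$$R_k^\pm(\varphi)=\sum_{v\in\Lambda^k}\big(\varphi(\beta_\pm(v))-\varphi(\beta_0(v))\big).$$
If $\mathcal M$ does not halt, then $R^\pm_k=0$ for all $k$. If $\mathcal M$ halts, there are $k_*\ge1$, $N\ge3$ and $C>0$ such that $R_k^\pm=0$ for $k\neq k_*$ and, for every $\varphi$ smooth on $(0,1)$,
$$R^\pm_{k_*}(\varphi)=\pm C\,\varphi^{(N-1)}(t_*)\quad\text{for some }t_*\in(0,1).$$

*Proof.* **Writing values as counts.** Let $f$ be recognisable over $\Gamma$. We claim that, for every sufficiently large even $K$, one can compute a regular language $L$ over $\Gamma\times[K]$ such that
$$L(u):=\{r\in[K]^n:(u,r)\in L\}\quad\text{has size}\quad K^n/2+f(u)\tag{3}$$
for all $u\in\Gamma^n$, $n\ge1$.

View the matrices of $f$ as a weighted graph. Replace each integer weight, including initial and final weights, by parallel edges of weight $\pm1$. Then $f(u)$ is the number of positive paths labelled $u$ minus the number of negative ones. Encode a path by its $n$ edges, attaching the entry edge to the first and the exit edge to the last. This uses a finite alphabet, which we identify with a subset of $[K/2]$.

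Put $r$ in $L(u)$ in either of two cases:

* $r$ encodes a positive path labelled $u$;
* $r_1\ge K/2$, and $(r_1-K/2,r_2,\dots,r_n)$ does not encode a negative path labelled $u$.

These conditions are regular and disjoint, and they give (3).

Apply the claim to $f_+$ and $f_-$ with a common $K=2^p\ge2|\Gamma|$, obtaining $L_+$ and $L_-$. We may assume $|\Gamma|=K/2$ by adding letters whose matrices are zero. This adds no edges and does not change $E_n$.

**Ranking.** If $p\nmid k$, let $\beta_+=\beta_0$ on $\Lambda^k$. If $k=pn$, cut $x$ into $n$ blocks of $p$ bits. The last $p-1$ bits of each block name a letter of $\Gamma$, giving a word $u\in\Gamma^n$. Identify $[2^k]$ with $[K]^n$ by base-$K$ expansion. Define
$$2^k\beta_+(x,r)=\begin{cases}\#\{r':r'\in L_+(u)\text{ and }r'<r\}&\text{if }x_1=0,\ r\in L_+(u),\\ \#\{r':r'\in L_-(u)\text{ or }r'<r\}&\text{if }x_1=1,\ r\notin L_-(u),\\ 0&\text{otherwise.}\end{cases}$$
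In all cases, $\beta_+(x,r)$ is the probability that a uniformly random $r'$ satisfies a regular condition on $(x,r,r')$. So $\beta_+$ is stochastic. Define $\beta_-$ by exchanging $L_+$ and $L_-$.

Fix $k=pn$. Subtracting a constant from $\varphi$ does not change $R_k^\pm(\varphi)$, so assume $\varphi(0)=0$. Put $S(q)=\sum_{0\le m<q}\varphi(m/2^k)$ for $0\le q\le 2^k$.

For fixed $x$, the first case of the definition produces each of $0,\dots,|L_+(u)|-1$ once. The second produces each of $|L_-(u)|,\dots,2^k-1$ once. Each pair $(u,x_1)$ comes from $2^{n-1}$ strings $x$. Hence
$$\sum_{v\in\Lambda^k}\varphi(\beta_+(v))=2^{n-1}\sum_{u\in\Gamma^n}\Big(S(|L_+(u)|)+S(2^k)-S(|L_-(u)|)\Big).$$
The middle terms add up to $2^{k-1}S(2^k)=\sum_v\varphi(\beta_0(v))$. By (3), and by symmetry for $\beta_-$,
$$R_k^\pm(\varphi)=\pm2^{n-1}E_n(\Phi),\qquad \Phi(t)=S(2^{k-1}+t).$$
Only arguments $0\le t\le2^{k-1}$ occur here, again by (3). Proposition 6 now gives all the vanishing statements, with $k_*=pN$.

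For $k=k_*$, expand each $\Delta_{d_i}$ into unit differences:
$$E_N(\Phi)=\sum_{j_1\in[d_1]}\cdots\sum_{j_N\in[d_N]}(\Delta_1^NS)\big(2^{k-1}+j_1+\dots+j_N\big).$$
Since $(\Delta_1S)(m)=\varphi(m/2^k)$, each term is an $(N-1)$-st difference of $\varphi$ with step $2^{-k}$. Its nodes lie in $[\frac12,1)$, because $\sum_i d_i$ is a value of $f_+$ on $\Gamma^N$ and so is at most $2^{k-1}$.

By the mean value theorem for finite differences, each term equals $2^{-k(N-1)}\varphi^{(N-1)}(t)$ for some $t\in[\frac12,1)$. The intermediate value theorem finishes the proof, with $C=2^{N-1}2^{-k(N-1)}\prod_i d_i$. ∎

## 5. A stationary, positive derived process

Let $\beta$ be any stochastic function on $\Lambda^+$. We build a process that behaves like a fair coin, except that the bit following a codeword for $v$ has a small bias proportional to $\beta(v)$.

### Codewords

For $v\in\Lambda^k$ with $k\ge1$, and $s\in\{0,1\}$, list the $2k$ bits of $v$ followed by $s$. Replace each $0$ by $01$ and each $1$ by $10$. Add the prefix $1110$ and the suffix $1000$. The result is the *codeword* $z(v,s)$, of length $4k+10$.

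In a codeword, $111$ occurs only as a prefix and $000$ only as a suffix. It follows that **distinct occurrences of codewords in a binary word are disjoint**. To see this, suppose occurrences $[i,j]$ and $[i',j']$ satisfy $i\le i'\le j$. The bit at $i'$ is $1$, so $i'\le j-3$. The factor $111$ at $i'$ then lies inside $[i,j]$, which forces $i=i'$. The terminal $000$ then forces $j=j'$.

Define
$$F(z(v,s))=(-1)^s\,8^{-|z(v,s)|}\,\beta(v),$$
and let $F=0$ on all other binary words. Given $y_1y_2\cdots$, let $F_n=F(z)$ if a codeword $z$ ends at position $n$, and $F_n=0$ otherwise. Write $\sigma_y=2y-1$.

**Proposition 8.** From $\beta$ one can compute a positive binary HMM $X_\beta=(M_0,M_1)$ and a strictly positive probability vector $\mu_0$ such that
$$P_0(y_1\cdots y_n):=\mu_0M_{y_1}\cdots M_{y_n}\mathbf 1=2^{-n}\prod_{j=1}^{n-1}\big(1+\sigma_{y_{j+1}}F_j\big).\tag{4}$$

*Proof.* **The matrices.** Combine a deterministic parser for codewords with the automaton for $\beta$. This gives a finite set $Q$, a rational probability vector $a$, rational stochastic matrices $A_0,A_1$, and $c\in\{-\frac12,0,\frac12\}^Q$ such that
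$$aA_{y_1}\cdots A_{y_\ell}\,c=\tfrac12\,8^\ell F(y_1\cdots y_\ell).$$
Put $B_y=A_y/8$ and $b_y=aA_y/4$. Then
$$b_{y_1}B_{y_2}\cdots B_{y_\ell}\,c=F(y_1\cdots y_\ell).\tag{5}$$

The matrix $3B_0+3B_1$ has row sums $3/4$. Let $e$ be the multiple of $\mathbf 1^{\mathsf T}(I-3B_0-3B_1)^{-1}$ whose entries sum to $1/8$. Then $e$ is strictly positive and rational, and $eB_y<e/3$ entrywise.

The hidden states are $Q\cup\{*\}$. Define row vectors in $\mathbb R^Q$ by $\xi_*=-e$ and $\xi_i=\mathbf e_i-e$ for $i\in Q$, where $\mathbf e_i$ is the $i$-th unit vector. Put $t_{iy}=1+\sigma_y\xi_ic$. Since $|\xi_ic|\le\frac12+\frac1{16}$, we have $t_{iy}\ge\frac7{16}$.

On the columns in $Q$, let row $i$ of $M_y$ be
$$\tfrac12\big(t_{iy}(e+b_y)+\xi_iB_y\big).$$
This vector is at least $\frac12(\frac7{16}e-eB_y)$, so it is strictly positive. Its sum is at most $\frac12(\frac38t_{iy}+\frac18)$, which is less than $t_{iy}/2$. Choose the entry in column $*$ to make the row sum $t_{iy}/2$. That entry is positive too. Since $t_{i0}+t_{i1}=2$, the matrix $M_0+M_1$ is stochastic.

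**The word probabilities.** For a row vector $\mu$ on the hidden states, let
$$m(\mu)=\sum_i\mu_i,\qquad \omega(\mu)=\sum_i\mu_i\xi_i=\mu|_Q-m(\mu)\,e .$$
By the definition of $M_y$, the map $\mu\mapsto2\mu M_y$ acts on $(m,\omega)$ by
$$m'=m+\sigma_y\,\omega c,\qquad \omega'=m'b_y+\omega B_y .$$

Take $\mu_0=(e,\frac78)$, so that $m_0=1$ and $\omega_0=0$. Let $(m_n,\omega_n)$ be the values after reading $y_1\cdots y_n$. Then $m_n=2^nP_0(y_1\cdots y_n)$. Unrolling the recursion and using (5) gives
$$\omega_nc=\sum_{i=1}^nm_iF(y_i\cdots y_n).$$

If no codeword ends at $n$, this sum is zero and $m_{n+1}=m_n$. If a codeword occupies $[i,n]$, then no codeword ends in $[i,n-1]$. In that case $m_n=m_i$, and so $\omega_nc=m_nF_n$. In both cases $m_{n+1}=m_n(1+\sigma_{y_{n+1}}F_n)$, which proves (4). ∎

For an even function $\phi$ on $(-1,1)$, put
$$J_k(\beta,\phi)=\sum_{\substack{z\text{ codeword}\\|z|=4k+10}}2^{-|z|}\phi(F(z))=2^{-4k-9}\sum_{v\in\Lambda^k}\phi\big(8^{-4k-10}\beta(v)\big).\tag{6}$$

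**Lemma 9.** $h(X_\beta)=1-\sum_{k\ge1}J_k(\beta,\kappa)$.

*Proof.* Under $P_0$, the next bit after $y_1\cdots y_n$ equals $1$ with probability $(1+F_n)/2$.

We show by induction that every bit has the uniform marginal distribution. This is clear for the first bit. Suppose it holds for the first $n$. Once the first bit of a codeword has been read, its remaining bits are generated without bias, because codewords do not overlap. So a given codeword $z$ with $|z|\le n$ ends at $n$ with probability $2^{-|z|}$. Pairing $z(v,0)$ with $z(v,1)$ gives $\mathbb E_{P_0}F_n=0$, which completes the induction.

Consequently,
$$H_{P_0}(Y_{n+1}\mid Y_1,\dots,Y_n)=1-\sum_{|z|\le n}2^{-|z|}\kappa(F(z)).$$
So $P_0$ has the claimed entropy rate.

Both $\mu_0$ and $\pi$ are strictly positive, so $P_0(y)/P(y)$ is bounded above and below by positive constants. The stationary process is ergodic. By the Shannon–McMillan theorem, $-\frac1n\log P(Y_1\cdots Y_n)\to h(X_\beta)$ in $L^1(P)$, and hence in $L^1(P_0)$. Since $\log P_0-\log P$ is bounded, the two entropy rates agree. ∎

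## 6. Proofs of the entropy results

Put $Z=X_{\beta_0}$ and $X_\pm=X_{\beta_\pm}$. Apply Proposition 7 to (6), with $\varphi(t)=\phi(8^{-4k-10}t)$. For every smooth even $\phi$ we obtain:

> **(★)** If $\mathcal M$ does not halt, then $J_k(\beta_\pm,\phi)=J_k(\beta_0,\phi)$ for all $k$. If $\mathcal M$ halts, this holds for all $k\ne k_*$, and
> $$J_{k_*}(\beta_\pm,\phi)-J_{k_*}(\beta_0,\phi)=\pm C'\phi^{(N-1)}(t)$$
> for some $C'>0$ and $t\in(0,1)$.

### Proof of Theorem 1

From the definition of $\beta_0$,
$$J_k(\beta_0,\kappa)=2^{-4k-9}\,2^{k-1}\sum_{m\in[2^k]}\kappa\big(m\,2^{-13k-30}\big).$$
So Lemma 9 gives $h(Z)=\theta$. The power series of $\kappa$ shows that all its derivatives are strictly positive on $(0,1)$. The two alternatives in the theorem now follow from (★) and Lemma 9. This proves the hardness claims.

Entropy rates of HMMs can be approximated to any precision with certified error ([3]; [8, Theorem 4.5.1]). Strict inequalities between them are therefore semidecidable. This gives the matching upper bounds. ∎

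### Proof of Corollary 2

Given such an algorithm, compute expressions for $h(X_+)$ and $h(Z)$ and semidecide their equality. This would semidecide that $\mathcal M$ does not halt, which is impossible. ∎

### Proof of Corollary 3

Mixing finite Markov shifts are isomorphic to Bernoulli shifts, and so are their nontrivial factors. Bernoulli shifts are classified by entropy. These are theorems of Friedman–Ornstein and Ornstein; see [18]. Hence $X_+$ is isomorphic to $Z$ exactly when $h(X_+)=\theta$. ∎

### Proof of Theorem 4

**Part 1.** The norm $\|M_{y_1}\cdots M_{y_n}\|$ is within constant factors of $P_0(y_1\cdots y_n)$. Take logarithms in (4) and average over fair bits. This gives
$$\lambda(X_\beta)=-1-\sum_kJ_k(\beta,\phi),\qquad \phi(t)=-\tfrac12\log(1-t^2).$$
All derivatives of $\phi$ are positive on $(0,1)$. By (★), the three exponents coincide if $\mathcal M$ does not halt. If it halts, then $\lambda(X_+)<\lambda(Z)<\lambda(X_-)$.

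**Part 2.** For an integer $\alpha\ge2$, the number $2^{(1-\alpha)h_\alpha}$ is the spectral radius of $M_0^{\otimes\alpha}+M_1^{\otimes\alpha}$, as in [5]. This is a computable algebraic number, so equality is decidable.

Now let $\alpha$ be a non-integer, and put
$$\psi(t)=\tfrac12\big((1+t)^\alpha+(1-t)^\alpha\big)-1.$$
For $j\ge1$ and $0<t<1$,
$$\psi^{(j)}(t)=\tfrac12\,\alpha(\alpha-1)\cdots(\alpha-j+1)\big((1+t)^{\alpha-j}+(-1)^j(1-t)^{\alpha-j}\big)\ne0.\tag{7}$$

Take expectations over fair bits. With $m_n=2^nP_0(y_1\cdots y_n)$ as before, let
$$G_n=\mathbb E\,m_n^\alpha,\qquad U_n=\mathbb E\big[m_n^\alpha\,\mathbf 1_{y_n=1}\big].$$
Then $G_1=1=2U_1$. If a codeword $z$ occupies $[i,n]$, then $m_n=m_i$. Hence
$$\mathbb E\big[m_n^\alpha\,\mathbf 1_{z\text{ ends at }n}\big]=2^{1-|z|}\,U_{n+1-|z|}.$$

By (4),
$$G_{n+1}=\mathbb E\big[m_n^\alpha(1+\psi(F_n))\big],\qquad 2U_{n+1}=\mathbb E\big[m_n^\alpha(1+F_n)^\alpha\big].$$
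Pairing $z(v,0)$ with $z(v,1)$ shows that these two quantities are equal. Thus $G_n=2U_n$ for all $n$, and
$$G_{n+1}=G_n+\sum_{k:\,4k+10\le n}J_k(\beta,\psi)\,G_{n+1-(4k+10)}.$$
In terms of generating functions,
$$\sum_{n\ge1}G_nt^n=\frac{t}{1-t-W_\beta(t)},\qquad W_\beta(t)=\sum_{k\ge1}J_k(\beta,\psi)\,t^{4k+10}.$$

Since $\psi(t)=O(t^2)$, the function $W_\beta$ is analytic for $|t|<64$. Since $\frac12\le1+\psi(F_n)\le2^\alpha$, the series $\sum G_nt^n$ has radius of convergence $t_\beta\in(0,2]$. Its coefficients are positive, so $t_\beta$ is a singularity by Pringsheim's theorem. Therefore
$$1-t_\beta-W_\beta(t_\beta)=0.$$
Also, $\sum_{|y|=n} P(y)^\alpha$ is within constant factors of $2^{n(1-\alpha)}G_n$, so
$$h_\alpha(X_\beta)=1+\frac{\log t_\beta}{\alpha-1}.$$

If $\mathcal M$ does not halt, then $W_{\beta_+}=W_{\beta_0}$, and so $h_\alpha(X_+)=h_\alpha(Z)$. If $\mathcal M$ halts, then (★) and (7) show that $W_{\beta_+}-W_{\beta_0}$ is a nonzero monomial. The two denominators then have no common positive zero, so $h_\alpha(X_+)\ne h_\alpha(Z)$.

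**Part 3.** Let $X$, $Z$ and a fair-coin process $U$ be independent. Then $(U,X,Z)$ is a positive HMM on eight letters. Its images $(U,X)$ and $(U\oplus Z,X)$ each have entropy rate $1+h(X)$. Their joint entropy rate is $1+h(X)+\theta$. So their mutual information rate is $1+h(X)-\theta$, and Theorem 1 applies. ∎

## 7. Total variation: proof of Theorem 5

A finite-word labelled Markov chain has finitely many states, a rational initial distribution and rational transition probabilities. At each step it either emits a letter and moves, or stops. Stopping must be reachable from every state. It therefore defines a distribution on finite words, and
$$d_{TV}(P_1,P_2)=\tfrac12\sum_u|P_1(u)-P_2(u)|.$$
Truncating this sum approximates it with a computable error bound. So "$d_{TV}\ge\tau$" is in $\Pi^0_1$.

For hardness we need the existence of a witness to *decrease* the distance. In Kiefer's reduction it increases the distance. We reverse the sign by omitting one term from the identity
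$$\sum_{j=-V}^{V}|q-j|=q^2+V(V+1)\qquad(q\in\mathbb Z,\ |q|\le V).\tag{8}$$

**The source problem.** Take an instance of Post's correspondence problem, given by morphisms $p_1,p_2:\Sigma^*\to\{1,2\}^*$. Read their images as base-3 integers, and put
$$f(w)=(p_1(w)-p_2(w))^2-1$$
for nonempty $w$. Let $f$ be $0$ on the empty word. Then $f$ is recognisable, and $f\ge0$ everywhere exactly when the instance has no solution. This condition is $\Pi_1^0$-hard.

**Reversing the sign.** From the matrices of $f$, compute an odd $K=2J+1\ge3$ such that
$$|f(w)|\le V_n:=(K^n-1)/2\quad\text{for all }w\in\Sigma^n.$$
Balanced base-$K$ expansion is a recognisable bijection $\operatorname{val}$ from $\{-J,\dots,J\}^n$ to $\{-V_n,\dots,V_n\}$. Over the alphabet $\Omega=\Sigma\times\{-J,\dots,J\}$, define the recognisable function
$$g(w,r)=\mathbf 1_{r\ne0^{|w|}}\cdot\big(f(w)-\operatorname{val}(r)\big).$$
By (8),
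$$\sum_{r}|g(w,r)|=f(w)^2+\frac{K^{2|w|}-1}{4}-|f(w)|=q(w)-2\max(-f(w),0),\tag{9}$$
where $q(w)=f(w)^2-f(w)+(K^{2|w|}-1)/4$. The function $4q$ is recognisable.

**The derived chains.** Write $g=g_1-g_2$, where $g_1$ and $g_2$ have nonnegative integer representations. This is done by recording the sign of a path in the state.

Choose a rational $\rho>0$ such that $\rho\sum_\gamma|A_\gamma|$ has row sums at most $\frac12$ in the representations $(a,A,c)$ of each of $g_1$, $g_2$ and $4q$. For each of these three functions, the sum over all words with weights $\rho^{\text{length}}$ is the computable rational number $a(I-\rho\sum_\gamma A_\gamma)^{-1}c$.

Next choose a rational $\varepsilon>0$ such that, for both $g_1$ and $g_2$, the vector $\varepsilon a$ has sum at most $1$ and $\varepsilon c$ has entries at most $\frac12$. Build chain $i$ from the representation of $g_i$, with initial weights $\varepsilon a$, transition weights $\rho A_\gamma$ and stopping weights $\varepsilon c$. Use all missing probability to emit a fresh letter $\bot_i$ and then stop, where $\bot_1\ne\bot_2$.

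Then $P_i(u)=\varepsilon^2\rho^{|u|}g_i(u)$ for $u\in\Omega^*$, and every other output of chain $i$ ends in $\bot_i$. Hence
$$2d_{TV}=\varepsilon^2\sum_{u\in\Omega^*}\rho^{|u|}|g(u)|+\sum_{i=1}^2\Big(1-\varepsilon^2\sum_{u\in\Omega^*}\rho^{|u|}g_i(u)\Big).$$
Substituting (9) gives
$$d_{TV}=\tau-\varepsilon^2\sum_{w\in\Sigma^*}\rho^{|w|}\max(-f(w),0)$$
for a computable rational $\tau\ge0$. Thus $d_{TV}\ge\tau$ exactly when $f\ge0$ everywhere. If $\tau>1$, the answer is negative and the reduction outputs a fixed negative instance. ∎

Padding every output with infinitely many end symbols gives the same undecidability result for the infinite-word chains of [6].

## 8. Scope

The number of hidden states in Theorem 1 grows with the machine. The theorem therefore does not exclude formulas for particular families, such as two-state chains. It also does not exclude infinite series or integrals such as Blackwell's.

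The constant $\theta$ is not claimed to be rational. The proof does not settle whether the entropy rate of a single positive HMM can be compared with a rational number. The thresholds in Theorem 4(3) and Theorem 5 are rational.
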